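# A short proof that approximating concurrent stochastic games is in TFNP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asadi and Chatterjee recently proved that approximating the limit-average or reachability value of a concurrent stochastic game is in TFNP, and that the associated gap problem is in NP ∩ coNP. We prove the same theorem with three short lemmas. Shapley's inequalities have floating-point solutions whose precision does not depend on the discount rate. These solutions fall into finitely many classes, each with a short description, so one class recurs as the discount rate tends to zero. That class is the certificate, and it is checked by integer arithmetic and one linear program. The proof needs no convergence rate, patience bound, value separation or perturbation theorem.

## 1. Introduction

A *concurrent stochastic game* $G$ has $n$ states, finite action sets $A$ and $B$, rational transition probabilities $p(t\mid s,a,b)$, and rational rewards $r(s,a,b)\in[0,1]$. All numbers are written in binary. In state $s$, the two players simultaneously choose $a\in A$ and $b\in B$. Player 1 receives $r(s,a,b)$ from Player 2, and the next state is drawn from $p(\cdot\mid s,a,b)$. Strategies may be randomized and may depend on the whole history.

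For the *limit-average* objective, the payoff is the expected $\liminf$ of the average reward. For the *reachability* objective, it is the probability of visiting a given set of target states. Let $\operatorname{val}(s)$ denote the value from state $s$. The input also contains an error $\varepsilon=2^{-\ell}$ with $\ell\ge1$, written with $\ell+1$ bits.

**Theorem** (Asadi and Chatterjee [1, Theorem 3.1]). *For limit-average and reachability objectives:*

1. *Computing rationals $u_s$ with $|u_s-\operatorname{val}(s)|\le\varepsilon$ for all states $s$ is in TFNP.*
2. *Given a state $s$ and a rational $\alpha$, distinguishing $\operatorname{val}(s)\ge\alpha+\varepsilon$ from $\operatorname{val}(s)\le\alpha-\varepsilon$ is in NP ∩ coNP.*

As in [1], part 1 means that every instance has a polynomial-size witness, checkable in polynomial time, from which such numbers $u_s$ can be read off. Part 2 concerns a promise problem.

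### Previous results

Nearly optimal strategies may need doubly exponentially small probabilities [6]. For limit-average objectives they may also need infinite memory [2]. Frederiksen and Miltersen [5] placed the approximation problem for reachability in TFNP with an NP oracle. Bose, Ibsen-Jensen and Totzke [3] extended this to limit-average objectives. Asadi and Chatterjee removed the oracle, and to my knowledge theirs is the only previous proof of the theorem. Their separate results on the exact value are not treated here.

### What is new

The contribution of this paper is a simpler proof, based on two observations.

First, the strategy and the value vector can be rounded together, directly in Shapley's inequalities. A single term-by-term comparison shows that the inequalities survive. We therefore never need to study how the value of a strategy changes under perturbation.

Second, the certificate need not contain a discount rate or any other tiny number. It records only mantissas and a table of relative sizes. The exponents are left as the unknowns of a linear program, so we never have to bound them.

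The table shows which steps of [1] this replaces.

| Task | In [1] | Here |
|---|---|---|
| Choose a discount rate | Oliu-Barton's convergence rate [11] (Lemma 7.2) | None is chosen; we use pigeonhole |
| Bound the exponents of probabilities | Continuity and patience bounds (Lemmas 6.1, 6.2) | Not needed |
| Bound the exponents of value gaps | Value separation (Lemma 6.9) | Not needed |
| Round the strategies | Reduction to absorbing chains and Solan's perturbation theorem [14] (Lemmas 5.4, 6.3–6.5) | Lemma 1 |
| Round the values | Convex transformations in two induced MDPs (Lemmas 6.8, 6.10) | The same comparison in Lemma 1 |
| Verify | Power-series arithmetic (Lemmas 5.1, 5.2, Theorem 5.9) | Lemmas 2 and 3 |

The only outside result we add is that linear programming is in P. No lemma of [1] is used.

### Credit

The idea of scaling the gaps between consecutive values by increasing factors before rounding them is due to Asadi and Chatterjee. They apply it to Markov decision processes, after the strategies have been rounded separately. Floating-point strategies come from [5].

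Lemma 2 is a form of the standard gap argument for sparse sums; compare [4] and [1, Lemma 5.1]. Related reductions from exponential equations to linear constraints on the exponents appear in [8]. Describing a sequence of discounted solutions by the ratios of its monomials is in the spirit of Oliu-Barton's elementary proof that discounted values converge [10].

## 2. Three classical facts

For a discount rate $\lambda\in(0,1)$, let $v_\lambda\in[0,1]^n$ be the value vector for the payoff $\lambda\sum_{i\ge0}(1-\lambda)^i r_i$, where $r_i$ is the reward at stage $i$. (The discount factor in [1] is our $1-\lambda$.)

**Fact A** (Shapley [13]). The vector $v_\lambda$ is the fixed point of the monotone contraction $\Phi_\lambda$ of $\mathbb R^n$ given by
$$
\Phi_\lambda(w)_s=\max_{x\in\Delta(A)}\ \min_{b\in B}\ \sum_a x_a\Big(\lambda r(s,a,b)+(1-\lambda)\sum_t p(t\mid s,a,b)\,w_t\Big),
$$
where $\Delta(A)$ is the set of probability distributions on $A$. In particular, $w\le\Phi_\lambda(w)$ implies $w\le v_\lambda$, by iterating $\Phi_\lambda$.

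**Fact B** (Mertens and Neyman [9]). The limit-average value exists, and $\operatorname{val}(s)=\lim_{\lambda\to0}v_\lambda(s)$.

**Fact C** (Khachiyan [7]; see [12]). One can decide in polynomial time whether a rational linear program is infeasible, has a finite optimum, or is unbounded.

Reachability is a special case of limit-average: make the targets absorbing, and give reward 1 at the targets and 0 elsewhere. From now on the objective is limit-average.

## 3. Rounding Shapley's inequalities

For an integer $M\ge2$, an *$M$-float* is a number $m2^e$ with $m\in\{0,\dots,2M\}$ and $e\in\mathbb Z$. The exponent $e$ is unrestricted. Every real $y\ge0$ can be rounded down to an $M$-float $\operatorname{fl}(y)$ with
$$
\theta y\le \operatorname{fl}(y)\le y,\qquad\text{where }\theta=1-1/M .
$$
Indeed, for $y>0$, choose $e$ with $M\le y/2^e<2M$ and take $m=\lfloor y/2^e\rfloor$.

Fix a game $G$, a state $s_*$, a rational $\alpha$ and an error $\varepsilon$, and put $M=2n/\varepsilon$. To each numbering of the states by $1,\dots,n$ we attach a system of inequalities in the variables $\lambda$, $x_{sa}$ and $g_1,\dots,g_n$. Writing $w_s$ for $g_1+\dots+g_s$, the system is
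$$
\sum_a x_{sa}\Big(\lambda r(s,a,b)+(1-\lambda)\sum_t p(t\mid s,a,b)\,w_t-w_s\Big)\ge0\quad\text{for all }s,b, \tag{1}
$$
$$
\sum_a x_{sa}\ge\tfrac12\quad\text{for all }s,\qquad\qquad w_{s_*}\ge\alpha. \tag{2}
$$

**Lemma 1.** *Fix $\lambda\in(0,1)$.*

*(a) If, for some numbering, (1)–(2) has a nonnegative real solution $(x,g)$, then $v_\lambda(s_*)\ge\alpha$.*

*(b) If $v_\lambda(s_*)\ge\alpha+\varepsilon$, then, for some numbering, (1)–(2) has a solution $(x,g)$ in $M$-floats.*

*Proof.* (a) Dividing (1) by $\sum_a x_{sa}>0$ gives $w\le\Phi_\lambda(w)$. By Fact A, $v_\lambda(s_*)\ge w_{s_*}\ge\alpha$.

(b) Number the states so that $v_\lambda(1)\le\dots\le v_\lambda(n)$. Put $g_1=v_\lambda(1)$ and $g_j=v_\lambda(j)-v_\lambda(j-1)$ for $j>1$. Then $g\ge0$ and $w=v_\lambda$. For each $s$, let $(x_{sa})_a$ attain the maximum in $\Phi_\lambda(v_\lambda)_s$. By Fact A, $(x,g)$ satisfies (1). Now round:
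$$
\hat x_{sa}=\operatorname{fl}(x_{sa}),\qquad \hat g_j=\operatorname{fl}\big(\theta^{2(n-j)+1}g_j\big).
$$

Fix $s$ and $b$. The left side of (1) expands as
$$
\sum_a\lambda r(s,a,b)\,x_{sa}+\sum_{a,j}d_{aj}\,x_{sa}g_j,
\qquad
d_{aj}=(1-\lambda)\sum_{t\ge j}p(t\mid s,a,b)-\mathbf 1[j\le s].
$$
Put $\kappa=\theta^{2(n-s)+1}$. There are three kinds of term.

- For the reward terms, $\lambda r(s,a,b)\ge0$ and $\hat x_{sa}\ge\theta x_{sa}\ge\kappa x_{sa}$.
- For $j>s$, we have $d_{aj}\ge0$ and $\hat x_{sa}\hat g_j\ge\theta^{2(n-j)+3}x_{sa}g_j\ge\kappa\,x_{sa}g_j$.
- For $j\le s$, we have $d_{aj}\le0$ and $\hat x_{sa}\hat g_j\le\theta^{2(n-j)+1}x_{sa}g_j\le\kappa\,x_{sa}g_j$.

In every case, the term at $(\hat x,\hat g)$ is at least $\kappa$ times the term at $(x,g)$. Summing shows that $(\hat x,\hat g)$ satisfies (1).

For (2), we have $\sum_a\hat x_{sa}\ge\theta\ge\frac12$. Also $\hat g_j\ge\theta^{2n}g_j\ge(1-2n/M)g_j=(1-\varepsilon)g_j$. Since $v_\lambda(s_*)\le1$, it follows that
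$$
\hat g_1+\dots+\hat g_{s_*}\ge(1-\varepsilon)v_\lambda(s_*)\ge v_\lambda(s_*)-\varepsilon\ge\alpha. \qquad\blacksquare
$$

## 4. Certifying floating-point solutions

This section does not involve games. Fix a finite set $I$ and an integer $K\ge1$. Say that $y\in\mathbb R^I$ *stretches* $h\in\mathbb Z^I$ if, for all $i,j\in I$,
$$
\begin{aligned}
y_i-y_j&=h_i-h_j&&\text{whenever }0\le h_i-h_j<K,\\
y_i-y_j&\ge K&&\text{whenever }h_i-h_j\ge K.
\end{aligned}
$$
For fixed $h$, these are linear constraints on $y$.

**Lemma 2.**

*(a) Every $y\in\mathbb Z^I$ stretches some $h\in\{0,\dots,K|I|\}^I$.*

*(b) Let $\gamma_i$ be integers with $\sum_i|\gamma_i|<2^K$. If $y\in\mathbb R^I$ stretches $h$, then $\sum_i\gamma_i2^{y_i}$ and $\sum_i\gamma_i2^{h_i}$ have the same sign (positive, zero or negative).*

*Proof.* (a) Sort the entries of $y$. Reduce to $K$ every difference between consecutive entries that exceeds $K$, and translate so that the least entry is 0. Call the result $h$. No difference has grown, and a difference smaller than $K$ in $h$ has not changed. So $y$ stretches $h$.

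(b) List the indices by decreasing $h_i$, and cut the list into blocks wherever $h$ drops by at least $K$. Within a block, $y$ and $h$ have the same consecutive differences. So a block with last index $j$ contributes $C2^{y_j}$ to $\sum_i\gamma_i2^{y_i}$, where
$$
C=\sum_{i\text{ in the block}}\gamma_i2^{h_i-h_j}
$$
is an integer that does not depend on $y$.

If every block has $C=0$, the sum is zero. Otherwise, take the first block with $C\neq0$. Its contribution has absolute value at least $2^{y_j}$. All later terms together have absolute value at most $\sum_i|\gamma_i|\,2^{y_j-K}<2^{y_j}$. So the sum has the sign of this $C$.

The sign is therefore the same for all $y$ that stretch $h$, and $y=h$ is one of them. ∎

**Lemma 3.** *Let the input be an integer $M\ge2$ in binary and a system of inequalities $f\ge0$, where each $f$ is an integer polynomial of degree at most 3 in $z_0,\dots,z_N$. There is a polynomial-time verifier, with certificates of polynomial length, such that:*

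*(a) If some certificate is accepted, then the system has nonnegative real solutions with $z_0>0$ arbitrarily small.*

*(b) If, for infinitely many positive integers $k$, the system has a solution in $M$-floats with $z_0=2^{-k}$, then some certificate is accepted.*

*Proof.* Let $I$ be the set of exponent vectors of the monomials occurring in the system. Write each polynomial as $f=\sum_{\mu\in I}c_{f,\mu}z^\mu$, where $z^\mu=\prod_i z_i^{\mu_i}$. Let $K$ be the least positive integer with $(2M)^3\sum_\mu|c_{f,\mu}|<2^K$ for every $f$.

A certificate is a pair $(m,h)$ with
$$
m\in\{0,\dots,2M\}^{N+1},\quad m_0=1,\qquad h\in\{0,\dots,K|I|\}^I .
$$
It defines the polyhedron
$$
P_h=\{e\in\mathbb R^{N+1}:(\mu\cdot e)_{\mu\in I}\text{ stretches }h\}.
$$
The verifier accepts if both of the following hold.

- **(V1)** $\sum_\mu c_{f,\mu}\,m^\mu\,2^{h_\mu}\ge0$ for every $f$.
- **(V2)** $P_h$ is nonempty and $e_0$ is unbounded below on it.

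Both $K$ and $|I|$ are polynomial in the input length. Hence the certificate has polynomial length, and (V1) involves only integers of polynomial length. Condition (V2) is a linear program with at most $|I|^2$ constraints, whose data are integers of absolute value at most $\max(3,K)$. By Fact C, the verifier runs in polynomial time.

Let $e\in P_h$ and put $z_i=m_i2^{e_i}$. Then $f(z)=\sum_\mu c_{f,\mu}m^\mu2^{\mu\cdot e}$. Lemma 2(b), applied with $\gamma_\mu=c_{f,\mu}m^\mu$, gives
$$
z\text{ solves the system}\iff(m,h)\text{ satisfies (V1)}. \tag{3}
$$

(a) Suppose $(m,h)$ is accepted. By (3), every $e\in P_h$ gives a nonnegative solution with $z_0=2^{e_0}$. By (V2), this can be arbitrarily small.

(b) For each of the given $k$, write a solution as $z_i=m_i2^{e_i}$, with $m_i\in\{0,\dots,2M\}$, $e_i\in\mathbb Z$, $m_0=1$ and $e_0=-k$. By Lemma 2(a), $e\in P_h$ for some $h\in\{0,\dots,K|I|\}^I$. By (3), the pair $(m,h)$ satisfies (V1). There are only finitely many pairs, so one of them arises for infinitely many $k$. That pair also satisfies (V2). ∎

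## 5. Proof of the theorem

After clearing denominators, (1)–(2) is a system of integer polynomial inequalities of degree at most 3, computable in polynomial time. Define a *certificate for $(G,s_*,\alpha,\varepsilon)$* to be a numbering of the states together with a pair $(m,h)$ that the verifier of Lemma 3 accepts for this system, with $z_0=\lambda$ and $M=2n/\varepsilon$. It has polynomial length and can be checked in polynomial time. We claim that
$$
\operatorname{val}(s_*)>\alpha+\varepsilon\ \Longrightarrow\ \text{a certificate exists}\ \Longrightarrow\ \operatorname{val}(s_*)\ge\alpha. \tag{4}
$$

Suppose $\operatorname{val}(s_*)>\alpha+\varepsilon$. By Fact B, Lemma 1(b) applies to $\lambda=2^{-k}$ for all large $k$. Some numbering works for infinitely many $k$, and Lemma 3(b) then gives a certificate.

Now suppose a certificate exists. Lemmas 3(a) and 1(a) give $v_\lambda(s_*)\ge\alpha$ for arbitrarily small $\lambda>0$. By Fact B, $\operatorname{val}(s_*)\ge\alpha$. This proves (4).

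For upper bounds, let $\bar G$ be the game with the players exchanged and with rewards $1-r$. Its discounted values are $1-v_\lambda$, so its limit-average values are $1-\operatorname{val}$.

**Part 2.** Assume the promise. By (4), a certificate for $(G,s,\alpha,\varepsilon/2)$ exists exactly when $\operatorname{val}(s)\ge\alpha+\varepsilon$. Likewise, a certificate for $(\bar G,s,1-\alpha,\varepsilon/2)$ exists exactly when $\operatorname{val}(s)\le\alpha-\varepsilon$. So the gap problem is in NP ∩ coNP.

**Part 1.** A witness lists, for each state $s$, a multiple $u_s\in[0,1]$ of $\varepsilon/2$, together with certificates for
$$
(G,\ s,\ u_s-\varepsilon,\ \varepsilon/2)\qquad\text{and}\qquad(\bar G,\ s,\ 1-u_s-\varepsilon,\ \varepsilon/2).
$$
By the second implication in (4), every witness satisfies $|u_s-\operatorname{val}(s)|\le\varepsilon$. A witness always exists: choose $u_s$ within $\varepsilon/4$ of $\operatorname{val}(s)$ and apply the first implication. So the approximation problem is in TFNP. ∎

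## 6. Two by-products

The proof in [1] passes through two statements that our proof bypasses. Both follow from the same certificates.

**Succinct discount rates.** The theorem also holds for the discounted value $v_\lambda$ with $\lambda=2^{-k}$, where the positive integer $k$ is given in binary. This includes [1, Theorem 3.2], where $k$ is a power of two.

To see this, replace (V2) by the linear feasibility test "$P_h$ contains a point with $e_0=-k$". Lemma 1, Lemma 2(a) and (3) then give (4) with $v_\lambda$ in place of $\operatorname{val}$. The rest of Section 5 is unchanged.

**A doubly exponentially small discount rate suffices.** Let $L$ be the length of $(G,\varepsilon)$. There is a polynomial $q$ such that $|v_\lambda(s)-\operatorname{val}(s)|\le2\varepsilon$ for all states $s$ and all $0<\lambda\le2^{-2^{q(L)}}$. Apart from the explicit polynomial, this is the consequence of [11] that [1] uses to prove the theorem.

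To see this, take a witness from Part 1. Each of its polyhedra $P_h$ is nonempty, so it contains a point of polynomial bit length [12, Theorem 10.1]. By convexity and (V2), $e_0$ therefore takes every real value at most $-2^{q(L)}$ on $P_h$, for a suitable polynomial $q$. Now (3) and Lemma 1(a) give $|v_\lambda(s)-u_s|\le\varepsilon$ for all $\lambda$ in the stated range. Since $|u_s-\operatorname{val}(s)|\le\varepsilon$, the bound follows.

## References

1. A. Asadi and K. Chatterjee. The computational complexity of concurrent stochastic games: exact value and approximation. arXiv:2611.30447, 2026.
2. D. Blackwell and T. S. Ferguson. The big match. *Annals of Mathematical Statistics* 39, 1968.
3. S. Bose, R. Ibsen-Jensen and P. Totzke. Bounded-memory strategies in partial-information games. *LICS*, 2024. arXiv:2405.09406.
4. F. Cucker, P. Koiran and S. Smale. A polynomial time algorithm for Diophantine equations in one variable. *Journal of Symbolic Computation* 27, 1999.
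5. S. K. S. Frederiksen and P. B. Miltersen. Approximating the value of a concurrent reachability game in the polynomial time hierarchy. *ISAAC*, 2013.
6. K. A. Hansen, M. Koucký and P. B. Miltersen. Winning concurrent reachability games requires doubly-exponential patience. *LICS*, 2009.
7. L. G. Khachiyan. A polynomial algorithm in linear programming. *Doklady Akademii Nauk SSSR* 244, 1979.
8. R. Mandel and A. Ushakov. The Diophantine problem for systems of algebraic equations with exponents. arXiv:2210.00086, 2022.
9. J.-F. Mertens and A. Neyman. Stochastic games. *International Journal of Game Theory* 10, 1981.
10. M. Oliu-Barton. The asymptotic value in finite stochastic games. *Mathematics of Operations Research* 39, 2014. arXiv:1301.2450.
11. M. Oliu-Barton. New algorithms for solving zero-sum stochastic games. *Mathematics of Operations Research* 46, 2021.
12. A. Schrijver. *Theory of Linear and Integer Programming*. Wiley, 1986.
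13. L. S. Shapley. Stochastic games. *Proceedings of the National Academy of Sciences* 39, 1953.
14. E. Solan. Continuity of the value of competitive Markov decision processes. *Journal of Theoretical Probability* 16, 2003.
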